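\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newenvironment{eqc}{\begin{enumerate}%
  \renewcommand{\labelenumi}{\upshape(\textit{\roman{enumi}})}}{\end{enumerate}}
\newenvironment{prf}{\begin{proof}[\bfseries\upshape Proof]}{\end{proof}}
\newcommand{\cnd}[1]{{\upshape(\textit{#1})}}
\newcommand{\imp}[2]{\mbox{\cnd{#1}$\,\Rightarrow\,$\cnd{#2}}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Gid}{Gid}
\newcommand{\Aop}{A^\circ}
\newcommand{\Ggl}[1][A]{\operatorname{Ggldim}(#1)}
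\newcommand{\Gwgl}[1][A]{\operatorname{Gwgldim}(#1)}
\newcommand{\spli}{\operatorname{spli}(A)}
\newcommand{\silp}{\operatorname{silp}(A)}
\newcommand{\sfli}{\operatorname{sfli}(A)}
\newcommand{\splf}[1][A]{\operatorname{splf}(#1)}
\newcommand{\FPD}{\operatorname{FPD}(A)}
\newcommand{\FID}{\operatorname{FID}(A)}
\newcommand{\FFD}{\operatorname{FFD}(A)}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\DV}{\mathsf{D}_{\mathsf{V}}}
\newcommand{\Upd}{\sU\text{-}\!\pd}
\newcommand{\RGgl}{\mathsf{RGor}_{\sU}\textup{-gldim}(A)}
\newcommand{\LGgl}{\mathsf{LGor}_{\sV}\textup{-gldim}(A)}
\newcommand{\Co}[2]{\operatorname{C}_{#1}(#2)}
\newcommand{\Cy}[2]{\operatorname{Z}_{#1}(#2)}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{The Gorenstein global dimension as a global dimension}
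\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Gorenstein global dimension of a ring is the ordinary global
  dimension of the thick class generated by its projective and
  injective modules. This observation gives a short proof of the
  characterization of one-sided Gorenstein rings by finitistic
  dimensions, due to Christensen, Estrada, Liang, Thompson, and Wang.
  The method also yields the versions of their theorem for cotorsion
  pairs, under weaker hypotheses, and their results on left--right
  symmetry.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The global dimension of a ring can be computed from projective or from
injective resolutions, because both detect the vanishing of Ext. The
same is true within any class of modules that is closed under syzygies
and cosyzygies. The point of this paper is that several theorems on the
Gorenstein global dimension come down to this fact, applied to one
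particular class.

Let $A$ be a ring. Its Gorenstein global dimension, $\Ggl$, is the
supremum of the Gorenstein projective dimensions of its left modules.
We write $\spli$ and $\sfli$ for the suprema of the projective and flat
dimensions of injective modules, and $\silp$ for the supremum of the
injective dimensions of projective modules. The suprema of all finite
projective, injective, and flat dimensions are $\FPD$, $\FID$, and
$\FFD$. Our main purpose is to give a simple proof of the equalities
\begin{align*}
  \Ggl &= \max\{\spli,\FPD\}\\
       &= \max\{\silp,\FID\}\\
       &= \max\{\sfli,\FPD\}\:,
\end{align*}
which were established for every ring by Christensen, Estrada, Liang,
Thompson, and Wang \cite[Thm.~1.18]{CELTW}. A forerunner for Artin
algebras is due to Auslander and Reiten \cite[Prop.~6.10]{AR}. A recent
example of Chen and Ding \cite{CD} shows that $\FID$ cannot be left out
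of the second line.

The proof in \cite{CELTW} has two stages. Results on cotorsion pairs
are specialized to bound $\spli$ and $\silp$, and then the formula
$\Ggl=\max\{\spli,\silp\}$ of Beligiannis and Reiten
\cite[Thm.~VII.2.2]{BR} and Emmanouil \cite[Thm.~4.1]{Emm} is invoked;
see Huang \cite{Huang} for recent extensions of that formula. We need
neither stage. Let $\sD$ be the smallest class that contains the
projective and the injective modules and has the two-out-of-three
property for short exact sequences. It is closed under syzygies and
cosyzygies, so it has a global dimension,
\[
  \sup\{\pd X \mid X\in\sD\} = \sup\{\id X \mid X\in\sD\}\:,
\]
and we identify each of the four quantities above with this number.
The formula from \cite{BR,Emm} comes out as a corollary.

The ingredients have a history. For Artin algebras, the thick
subcategory generated by the projective and injective modules was
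studied by Beligiannis and Krause \cite{BK} in connection with virtual
Gorensteinness. The splitting argument in Lemma~\ref{lem:balance} is
classical, and a version of it occurs in the proof of
\cite[Prop.~1.9]{CELTW}. The construction of totally acyclic complexes
by the Horseshoe Lemma goes back to Gedrich and Gruenberg \cite{GG};
see also \cite[Lem.~5.2]{Emm}. The simplification lies in comparing
every invariant with the global dimension of $\sD$.

The same method gives the relative theorems
\cite[Thms.~2.6, 2.7, 2.14, 2.15, and 3.2]{CELTW}. There the cotorsion
pair is assumed to be generated by a set and to satisfy a periodicity
condition. Here completeness replaces the first assumption, and the
second is needed only for the conditions that mention Gorenstein
injective or Gorenstein projective modules. We also recover the
comparisons \cite[Thms.~5.13, 5.15, 5.18, and Cor.~5.16]{CELTW} of the
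left, right, and weak Gorenstein global dimensions.
\[
  \ast\ \ \ast\ \ \ast
\]
The equalities displayed first are proved in Section~\ref{sec:abs},
which is independent of the rest. Section~\ref{sec:rel} deals with
cotorsion pairs and Section~\ref{sec:app} with the weak dimension and
symmetry. No result from \cite{CELTW} is used in the proofs.

\section{Homological dimensions on a thick class}
\label{sec:abs}

\noindent
The ring $A$ is associative with $1\ne0$. Modules are left modules
unless the opposite ring $\Aop$ is mentioned. For a complex $T$, graded
homologically, $\Cy{i}{T}$ is the kernel of $T_i\to T_{i-1}$ and
$\Co{i}{T}$ is the cokernel of $T_{i+1}\to T_i$. We write $\Omega^iM$
for the $i$th syzygy in a projective resolution of $M$ and $\Sigma^iM$
for the $i$th cosyzygy in an injective resolution, with
$\Omega^0M=M=\Sigma^0M$. Orthogonal classes ${}^\perp\sS$ and
$\sS^\perp$ are taken with respect to $\Ext^1_A$.

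An acyclic complex $T$ of projective modules is \emph{totally acyclic}
if $\Hom_A(T,P)$ is acyclic for all projective modules $P$, and the
modules $\Co{i}{T}$ are then \emph{Gorenstein projective}. The
inequality $\Gpd M\le n$ means that $\Omega^nM$ is Gorenstein
projective; for the agreement of the usual definitions see Holm
\cite[Thm.~2.20]{Holm}. Gorenstein injective modules and the dimension
$\Gid$ are defined dually.

\begin{dfn}
  Call a class of modules \emph{thick} if, whenever it contains two
  terms of a short exact sequence, it contains the third. Closure under
  summands is not required. Let $\sD$ be the smallest thick class that
  contains all projective and all injective $A$-modules.
\end{dfn}

The class $\sD$ contains the syzygies and cosyzygies of its members,
and it contains every module of finite projective or finite injective
dimension. The modules of finite projective dimension form a thick
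class, and so do those of finite injective dimension. For a complex $T$
of projective modules, the long exact homology sequence shows that the
modules $Y$ with $\Hom_A(T,Y)$ acyclic form a thick class.

\begin{lem}
  \label{lem:balance}
  One has $\sup\{\pd X\mid X\in\sD\}=\sup\{\id X\mid X\in\sD\}$.
\end{lem}

\begin{prf}
  Let $X$ be in $\sD$ and $n\ge0$. If the left-hand side is at most
  $n$, then
  \[
    \Ext^1_A(\Sigma^{n+1}X,\Sigma^nX)\cong
    \Ext^{n+1}_A(\Sigma^{n+1}X,X)=0
  \]
  holds, since $\Sigma^{n+1}X$ is in $\sD$. Thus $\Sigma^nX$ is a
  summand of an injective module, and $\id X\le n$. If the right-hand
  side is at most $n$, then
  \[
    \Ext^1_A(\Omega^nX,\Omega^{n+1}X)\cong
    \Ext^{n+1}_A(X,\Omega^{n+1}X)=0
  \]
  gives $\pd X\le n$ in the same way.
\end{prf}

The next lemma enters the theorem only through the condition on
$\sfli$. It is known: see Gillespie \cite[Prop.~3.1]{G17} and, for the
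case used in this section, Jensen \cite[Prop.~6]{Jensen}. We include
the short proof. It uses Eklof's Lemma \cite[Lem.~6.2]{GT}, which says
that the union of a continuous well-ordered chain of modules
$(R_\alpha)$ is in ${}^\perp\sS$ if $R_0$ and all quotients
$R_{\alpha+1}/R_\alpha$ are.

\begin{lem}
  \label{lem:flat}
  A thick class of the form $\sC={}^\perp\sS$ contains all flat
  modules.
\end{lem}

\begin{prf}
  By the Govorov--Lazard theorem a flat module is a direct limit
  $F=\varinjlim_{j\in J}P_j$ of projective modules. We induct on the
  cardinality of $J$. If $J$ is finite, then $F$ is projective.
  Otherwise $J$ is the union of a continuous well-ordered chain of
  directed subsets $J_\alpha$ of smaller cardinality
  \cite[Lem.~1.6]{AdR}. Consider the exact sequences
  \[
    0\lra R_\alpha\lra \textstyle\bigoplus_{j\in J_\alpha}P_j
    \lra\varinjlim_{j\in J_\alpha}P_j\lra0\:.
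  \]
  The module $R_\alpha$ is generated by the relations that come from
  pairs $j\le k$ in $J_\alpha$. Hence the $R_\alpha$ form a continuous
  chain, whose union $R$ is the kernel of $\bigoplus_{j\in J}P_j\to F$.
  By induction and thickness, $\sC$ contains each $R_\alpha$ and
  therefore each $R_{\alpha+1}/R_\alpha$. By Eklof's Lemma it contains
  $R$, and so it contains $F$.
\end{prf}

The equivalence of \cnd{i}--\cnd{iv} below is \cite[Thm.~1.18]{CELTW}.

\begin{thm}
  \label{thm:main}
  For every integer $n\ge0$ these five conditions are equivalent.
  \begin{eqc}
  \item $\Ggl\le n$.
  \item $\max\{\spli,\FPD\}\le n$.
  \item $\max\{\silp,\FID\}\le n$.
  \item $\max\{\sfli,\FPD\}\le n$.
  \item The suprema in Lemma~\ref{lem:balance} are at most $n$.
  \end{eqc}
\end{thm}

\begin{prf}
  Condition \cnd{v} implies \cnd{ii} and \cnd{iii}, as $\sD$ contains
  all modules of finite projective or injective dimension. Evidently
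  \cnd{ii} implies \cnd{iv}.

  \imp{ii}{v}: The thick class of modules of finite projective
  dimension contains the projective and the injective modules, so it
  contains $\sD$. Thus $\pd X\le\FPD\le n$ holds for $X$ in $\sD$.

  \imp{iii}{v}: In the same way, every $X$ in $\sD$ has finite
  injective dimension, and so $\id X\le\FID\le n$.

  \imp{iv}{ii}: As $\FPD\le n$, the thick class of modules of finite
  projective dimension equals
  ${}^\perp\{\Sigma^nN\mid N\text{ a module}\}$. By
  Lemma~\ref{lem:flat} it contains the flat modules, hence all modules
  of finite flat dimension, and hence the injective modules. This gives
  $\spli\le\FPD$.

  \imp{i}{v}: Given a module $M$, write $\Omega^nM=\Co{0}{T}$ with $T$
  totally acyclic. The complex $\Hom_A(T,Y)$ is acyclic for $Y$
  projective and for $Y$ injective, and therefore for every $Y$ in
  $\sD$. For such $Y$ one gets
  $\Ext^{n+1}_A(M,Y)\cong\Ext^1_A(\Co{0}{T},Y)=0$. Since $M$ was
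  arbitrary, $\id Y\le n$.

  \imp{v}{i}: Let $M$ be a module. Break an injective resolution of $M$
  into sequences $0\to\Sigma^iM\to I^i\to\Sigma^{i+1}M\to0$, and choose
  a projective resolution of each $\Sigma^iM$. The Horseshoe Lemma
  provides exact sequences
  \[
    0\lra\Omega^n\Sigma^iM\lra Q^i\lra\Omega^n\Sigma^{i+1}M\lra0
    \qquad(i\ge0)\:,
  \]
  where $Q^i$ is an $n$th syzygy of $I^i$ and thus projective. Splice
  them with a projective resolution of $\Omega^nM$ to get an acyclic
  complex $T$ of projective modules with $\Co{0}{T}=\Omega^nM$. The
  complex $\Hom_A(T,Y)$ is acyclic for $Y$ injective, hence for $Y$ of
  finite injective dimension, and in particular for $Y$ projective.
  Thus $\Gpd M\le n$.
\end{prf}

\begin{cor}
  \label{cor:D}
  One has $\Ggl=\max\{\spli,\silp\}$. If this number is finite, then a
  module is in $\sD$ if and only if its projective, equivalently
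  injective, equivalently flat dimension is finite.
\end{cor}

\begin{prf}
  By the theorem, $\Ggl$ is the number in Lemma~\ref{lem:balance},
  which is at least $\spli$ and $\silp$. If $\spli$ is finite, then
  every $X$ in $\sD$ has a finite projective resolution, whence
  $\id X\le\silp$. This proves the equality. If $\Ggl$ is finite, then
  all three dimensions are finite on $\sD$, and modules of finite flat
  dimension have finite projective dimension by the proof of
  \imp{iv}{ii}.
\end{prf}

\begin{rmk}
  Condition \cnd{v} is self-dual. Reversing the arrows in the last two
  paragraphs of the proof of Theorem~\ref{thm:main} therefore shows
  that $\Ggl$ is also the supremum of the Gorenstein injective
  dimensions, a theorem of Bennis and Mahdou \cite[Thm.~1.1]{BM}.
\end{rmk}

\section{Gorenstein global dimensions of a cotorsion pair}
\label{sec:rel}

\noindent
We now run the same argument inside the right half of a complete
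hereditary cotorsion pair $(\sU,\sV)$ of $A$-modules. Thus
$\sU={}^\perp\sV$ and $\sV=\sU^\perp$ hold, $\Ext^i_A(\sU,\sV)$ vanishes
for $i\ge1$, and each module $M$ has approximation sequences
\[
  0\lra V\lra U\lra M\lra0 \qquad\text{and}\qquad
  0\lra M\lra V'\lra U'\lra0
\]
with $U,U'\in\sU$ and $V,V'\in\sV$. Put $\sW=\sU\cap\sV$.

Let $\Upd M$ be the least length of a resolution of $M$ by modules from
$\sU$. By dimension shifting, $\Upd M\le n$ holds if and only if
$\Ext^{n+1}_A(M,\sV)=0$; these modules form the class $\sU_n$. We
compare the three invariants
\begin{align*}
  s&=\sup\{\Upd I\mid I\text{ is injective}\}\:,\\
  f&=\sup\{\Upd M\mid \Upd M<\infty\}\:,\\
  t&=\sup\{\id W\mid W\in\sW\}\:.
\end{align*}
In \cite{CELTW} the first two are written $\sU$-$\spli$ and
$\sU$-$\FPD$.

For $V$ in $\sV$, iterating the first approximation gives a resolution
by modules from $\sW$ with syzygies in $\sV$. We call it a
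\emph{$\sW$-resolution}, and in this section $\Omega^iV$ denotes its
syzygies. Thus $\Upd V\le n$ means $\Omega^nV\in\sW$. The Horseshoe
Lemma holds for these resolutions and short exact sequences in $\sV$,
because $\Ext^1_A(\sW,\sV)=0$. The cosyzygies $\Sigma^iV$ are in $\sV$
as well.

Call a subclass of $\sV$ \emph{thick in $\sV$} if it has the
two-out-of-three property for short exact sequences with all terms in
$\sV$. Let $\DV$ be the smallest such class that contains $\sW$ and the
injective modules. It contains every module in $\sV$ for which $\Upd$
or $\id$ is finite.

\begin{lem}
  \label{lem:rel}
  The suprema of\/ $\Upd X$ and of\/ $\id X$ over $X\in\DV$ agree.
  Their common value $d$ satisfies
  \[
    d=\max\{s,f\}=\max\{s,t\}\:,
  \]
  and if it is finite, then $d=s=f=t$.
\end{lem}

\begin{prf}
  The class $\DV$ is closed under $\Omega$ and $\Sigma$, so the two
  displays in the proof of Lemma~\ref{lem:balance} prove the first
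  claim. Clearly $s,t\le d$. In the second approximation of a module
  $M$, one has $M\in\sU_k$ if and only if $V'\in\sU_k$, for each
  $k\ge0$. Hence also $f\le d$.

  If $s$ is finite, then by thickness every $X$ in $\DV$ has a finite
  $\sW$-resolution. This gives $\Upd X\le f$ and $\id X\le t$, so
  $d=f=t$. If $t$ is finite, then every $X$ in $\DV$ has a finite
  injective resolution. This gives $\Upd X\le s$, so $d=s$.
\end{prf}

We recall the relative Gorenstein dimension from \cite{CDEHLT}. A
complex is \emph{$\sV$-acyclic} if it is acyclic with cycles in $\sV$. A
complex $X$ of modules from $\sU$ is \emph{semi-$\sU$} if $\Hom_A(X,-)$
takes $\sV$-acyclic complexes to acyclic ones. The terms $\sU$-acyclic
and semi-$\sV$ have the dual meanings. Semi-$\sU$ complexes are closed
under extensions, and they include the $\sU$-acyclic complexes and the
bounded below complexes of modules from $\sU$. The dual statements hold
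for semi-$\sV$ complexes; see Gillespie \cite[Sec.~3]{G04}.

\begin{dfn}
  \label{dfn:rgor}
  A module is \emph{right $\sU$-Gorenstein} if it has the form
  $\Co{0}{T}$, where $T$ is a $\sV$-acyclic complex of modules from
  $\sU$ with $\Hom_A(T,W)$ acyclic for all $W\in\sW$. The invariant
  $\RGgl$ is the least $n\ge0$, or $\infty$, such that every module is
  isomorphic in the derived category to a complex $X$ that is both
  semi-$\sU$ and semi-$\sV$ and has $\Co{m}{X}$ right $\sU$-Gorenstein
  for some $0\le m\le n$. Following \cite{CELTW}, the pair is
  \emph{weakly right periodic} if acyclic complexes of injective
  modules have their cycles in $\sV$.
\end{dfn}

The next result contains \cite[Thms.~2.6 and 2.7]{CELTW}.

\begin{thm}
  \label{thm:rel}
  For every integer $n\ge0$ these four conditions are equivalent.
  \begin{eqc}
  \item $\RGgl\le n$.
  \item $\max\{s,f\}\le n$.
  \item $\max\{s,t\}\le n$.
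  \item A module $V\in\sV$ has $\Upd V\le n$ if and only if it has
    $\id V\le n$.
  \end{eqc}
  They imply $\RGgl=s=f=t$. For a weakly right periodic pair they are
  also equivalent to each of the next two.
  \begin{eqc}\setcounter{enumi}{4}
  \item $\Gid V\le n$ holds for all $V\in\sV$.
  \item $\sU_n^\perp$ is the class of Gorenstein injective modules.
  \end{eqc}
\end{thm}

\begin{prf}
  By Lemma~\ref{lem:rel}, both \cnd{ii} and \cnd{iii} say that
  $d\le n$. In that case both inequalities in \cnd{iv} define the class
  $\DV$; conversely, \cnd{iv} clearly implies \cnd{iii}. The asserted
  equalities follow from the lemma once \cnd{i} is shown to be
  equivalent to \cnd{iii}. For that we use that, for a complex $T$ of
  modules from $\sU$, the modules $Y\in\sV$ with $\Hom_A(T,Y)$ acyclic
  form a class that is thick in $\sV$.

  \imp{i}{iii}: Given a module $M$, take $X$, $m$, and $T$ as in
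  Definition~\ref{dfn:rgor}, with $\Co{m}{X}=\Co{0}{T}$. Let $Y$ be in
  $\DV$. The augmented injective resolution of $Y$ is $\sV$-acyclic and
  $X$ is semi-$\sU$, so $\Hom_A(X,Y)$ computes $\Ext_A(M,Y)$. The
  truncations $X_{\ge m}$ and $T_{\ge0}$ resolve the same module by
  modules from $\sU$, whence
  \[
    \Ext^{n+1}_A(M,Y)\cong\Ext^{n+1-m}_A(\Co{m}{X},Y)
    \cong\operatorname{H}^{n+1-m}\Hom_A(T,Y)\:.
  \]
  The last group vanishes by thickness. Thus $\id Y\le n$, and so
  $d\le n$.

  \imp{iii}{i}: Given $M$, take an exact sequence
  $0\to M\to V\to U\to0$ with $V\in\sV$ and $U\in\sU$. Let $X_{\ge0}$
  be a $\sW$-resolution of $V$. Iterating the second approximation
  gives a $\sU$-acyclic complex $0\to U\to X_{-1}\to X_{-2}\to\cdots$
  with each $X_i$ in $\sW$. Join the two by the composite
  $X_0\to V\to U\to X_{-1}$. The resulting complex $X$ has homology
  $M$, concentrated in degree $0$.

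  The module $\Cy{0}{X}=\operatorname{Ker}(X_0\to U)$ is in $\sU$, and
  the quotient of $X$ by the subcomplex
  $\cdots\to X_1\to\Cy{0}{X}\to0$ is $\sU$-acyclic, so $X$ is
  semi-$\sU$. Further, $X$ maps onto $0\to V\to X_{-1}\to\cdots$ with
  $\sV$-acyclic kernel, so it is semi-$\sV$.

  It remains to see that $\Co{n}{X}=\Omega^nV$ is right
  $\sU$-Gorenstein. The Horseshoe Lemma gives exact sequences
  $0\to\Omega^n\Sigma^iV\to Q^i\to\Omega^n\Sigma^{i+1}V\to0$ in $\sV$,
  and $Q^i$ is in $\sW$ since $s\le n$. Splice them with $X_{\ge n}$ to
  get a $\sV$-acyclic complex $T$ of modules from $\sW$. As $t$ is
  finite, $\Hom_A(T,W)$ is acyclic for $W\in\sW$ by thickness.

  Assume from now on that the pair is weakly right periodic. If $E$ is
  an acyclic complex of injective modules and $L$ is in $\sU_k$, then
  \begin{equation}
    \tag{$\ast$}
    \Ext^1_A(L,\Cy{i}{E})\cong\Ext^{k+1}_A(L,\Cy{i+k}{E})=0
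  \end{equation}
  holds for all $i$; that is, $\Hom_A(L,E)$ is acyclic.

  \imp{iii}{v}: Apply the Horseshoe Lemma for injective resolutions to
  a $\sW$-resolution of $V$. It gives exact sequences
  $0\to\Sigma^n\Omega^{i+1}V\to E_i\to\Sigma^n\Omega^iV\to0$, and $E_i$
  is injective since $t\le n$. So $\Sigma^nV$ is a cycle module in an
  acyclic complex of injective modules. That complex is totally acyclic
  by $(\ast)$, as $s$ is finite.

  \imp{v}{iii}: For $V\in\sV$, the module $\Sigma^nV$ is a cycle module
  in a totally acyclic complex $E$ of injective modules. The complex
  $\Hom_A(L,E)$ is acyclic for $L$ injective and, by $(\ast)$, for $L$
  in $\sW$; hence it is acyclic for all $L$ in $\DV$. For such $L$ one
  gets $\Ext^{n+1}_A(L,V)=0$. Thus $d\le n$.

  \imp{v}{vi}: Gorenstein injective modules are in $\sU_n^\perp$ by
  $(\ast)$. A module $M$ in $\sU_n^\perp$ is in $\sV$, so $\Gid M$ is
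  finite. By \cnd{iii}, the class $\sU_n$ contains every injective
  module $I$ along with the syzygies in its projective resolutions, so
  $\Ext^i_A(I,M)=0$ for $i\ge1$. A module with these two properties is
  Gorenstein injective \cite[Thm.~2.22]{Holm}.

  \imp{vi}{v}: For $V\in\sV$ the module $\Sigma^nV$ is in $\sU_n^\perp$.
\end{prf}

\begin{rmk}
  The proof dualizes, with \cite[Thm.~2.20]{Holm} in place of
  \cite[Thm.~2.22]{Holm}. In the notation of \cite{CELTW} for the dual
  invariants, one obtains
  \begin{align*}
    \LGgl&=\max\{\sV\text{-}\silp,\,\sV\text{-}\FID\}\\
         &=\max\{\sV\text{-}\silp,\,\sup\nolimits_{W\in\sW}\pd W\}\:,
  \end{align*}
  and all four invariants agree if $\LGgl$ is finite. It is at most $n$
  if and only if the bounds $\sV\text{-}\!\id U\le n$ and $\pd U\le n$
  are equivalent for $U\in\sU$. If acyclic complexes of projective
  modules have cycles in $\sU$, then this holds if and only if
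  $\Gpd U\le n$ for all $U\in\sU$, and if and only if ${}^\perp\sV_n$
  is the class of Gorenstein projective modules. This gives
  \cite[Thms.~2.14 and 2.15]{CELTW}.
\end{rmk}

The flat and the cotorsion modules form a complete hereditary cotorsion
pair \cite{BEE}. For this pair $\RGgl$ is the Gorenstein flat-cotorsion
global dimension, and one has $s=\sfli$ and $f=\FFD$. The next
corollary is thus \cite[Thm.~3.2]{CELTW}. The periodicity it requires
is known from \v{S}\v{t}ov\'{\i}\v{c}ek \cite{Sto}, and it is another
instance of Lemma~\ref{lem:flat}.

\begin{cor}
  For the pair of flat and cotorsion modules, all six conditions in
  Theorem~\ref{thm:rel} are equivalent.
\end{cor}

\begin{prf}
  Let $E$ be an acyclic complex of injective modules. The modules $L$
  with $\Hom_A(L,E)$ acyclic form a thick class, and it equals
  ${}^\perp\{\Cy{i}{E}\mid i\in\mathbb{Z}\}$. By Lemma~\ref{lem:flat}
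  it contains the flat modules, so the pair is weakly right periodic.
\end{prf}

\section{Applications to the weak dimension and to symmetry}
\label{sec:app}

\noindent
We return to the class $\sD$ and to ordinary syzygies. A module is
\emph{Gorenstein flat} if it is a cokernel in an acyclic complex of
flat modules that stays acyclic when tensored with injective modules.
The Gorenstein weak global dimension, $\Gwgl$, is the least $n$, or
$\infty$, such that all $A$-modules have Gorenstein flat resolutions of
length at most $n$.

The first inequality is due to Wang, Yang, Shao, and Zhang
\cite[Thm.~3.7]{WYSZ} and to \cite[Thm.~5.13]{CELTW}. The latter proof
uses the definable closure of $A$, as do \v{S}aroch and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}. We replace that theory by one
explicit map.

\begin{thm}
  \label{thm:weak}
  Every ring $A$ satisfies $\Gwgl\le\Ggl$.
\end{thm}

\begin{prf}
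  Let $\Ggl=n$ be finite. By Corollary~\ref{cor:D}, the class $\sD$ is
  described by $\id X\le n$ and also by $\fd X\le n$. It is therefore
  closed under products and direct limits. It suffices to show that
  Gorenstein projective modules are Gorenstein flat. So let $T$ be
  totally acyclic, $G=\Co{i}{T}$, and $I$ an injective $\Aop$-module.
  We must show that $I\otimes_AG\to I\otimes_AT_{i-1}$ is injective.

  For a finitely presented module $F$ put $F^*=\Hom_A(F,A)$. The
  evaluation map $F\to A^{F^*}$ is natural in $F$. It induces an
  injection $I\otimes_AF\to I\otimes_AA^{F^*}$, because the composite
  with $I\otimes_AA^{F^*}\to I^{F^*}$ is the standard isomorphism
  $I\otimes_AF\cong\Hom_{\Aop}(F^*,I)$ followed by an inclusion.

  Write $G=\varinjlim F_j$ with $F_j$ finitely presented. In the limit
  one gets a map from $G$ to $Y=\varinjlim A^{F_j^*}$ such that
  $I\otimes_AG\to I\otimes_AY$ is injective. As $Y$ is in $\sD$, the
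  complex $\Hom_A(T,Y)$ is acyclic, so $G\to Y$ factors through
  $G\to T_{i-1}$. The claim follows.
\end{prf}

Write $\splf$ for the supremum of the projective dimensions of flat
modules. For an integer $m\ge0$, call $A$ \emph{left
  $\aleph_m$-noetherian} if each left ideal has a generating set of
cardinality at most $\aleph_m$. We use the bound of Jensen and Osofsky
\cite[Thm.~2.45]{Osofsky}: an $\aleph_m$-presented flat module has
projective dimension at most $m+1$.

In view of the equality $\Gwgl=\Gwgl[\Aop]$ from \cite[Cor.~2.5]{CET},
the second assertion below is \cite[Thm.~5.15]{CELTW} for $m=0$. For
general $m$ it was proved by Stergiopoulou \cite[Cor.~4.5]{Ste}, by way
of projectively coresolved Gorenstein flat modules.

\begin{thm}
  \label{thm:bound}
  One has $\Ggl\le\Gwgl[\Aop]+\splf$. For a left $\aleph_m$-noetherian
  ring one also has
  \[
    \Ggl\le\Gwgl[\Aop]+m+1\:.
  \]
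\end{thm}

\begin{prf}
  Let $n=\Gwgl[\Aop]$ be finite and let $Y$ be in $\sD$. A complex $T$
  that defines a Gorenstein flat $\Aop$-module stays acyclic when
  tensored with a projective or an injective module, so $T\otimes_AY$
  is acyclic by thickness. Thus $\Tor^A_i(-,Y)$ vanishes on Gorenstein
  flat modules for $i\ge1$, and dimension shifting gives $\fd Y\le n$.
  Hence $\pd Y\le n+\splf$, and Theorem~\ref{thm:main} yields the first
  inequality.

  For the second put $e=n+m+2$. By Theorem~\ref{thm:main} and Baer's
  criterion it is enough to prove $\Ext^e_A(N,Y)=0$ for cyclic modules
  $N$. The connecting map $\Hom_A(N,\Sigma^eY)\to\Ext^e_A(N,Y)$ is
  surjective and natural in $N$. So every element of $\Ext^e_A(N,Y)$ is
  in the image of $\Ext^e_A(\varphi,Y)$ for some
  $\varphi\colon N\to\Sigma^eY$. Dimension shifting identifies that map
  with $\Ext^{m+2}_A(\psi,Y)$ for a lift
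  $\psi\colon\Omega^nN\to\Omega^n\Sigma^eY$ of $\varphi$.

  The target of $\psi$ is flat, as $\Sigma^eY$ is in $\sD$. By the
  hypothesis on $A$, the source can be chosen $\aleph_m$-presented.
  Write the target as a direct limit of finitely generated free
  modules. Then $\psi$ factors through the limit $F$ of a directed
  subsystem of cardinality at most $\aleph_m$. This module is flat and
  $\aleph_m$-presented, so $\Ext^{m+2}_A(F,Y)=0$, and hence
  $\Ext^{m+2}_A(\psi,Y)=0$.
\end{prf}

The last result contains \cite[Cor.~5.16 and Thm.~5.18]{CELTW}. Its
proof does not need the symmetry of the Gorenstein weak global
dimension.

\begin{cor}
  Let $c\ge0$ be an integer. Assume that $\splf$ and $\splf[\Aop]$ are
  at most $c$, or that $c=m+1$ and $A$ is $\aleph_m$-noetherian on both
  sides, for example of cardinality at most $\aleph_m$. If one of
  $\Ggl$ and $\Ggl[\Aop]$ is finite, then both are, and
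  \[
    |\Ggl-\Ggl[\Aop]|\le c\:.
  \]
\end{cor}

\begin{prf}
  Theorems~\ref{thm:bound} and~\ref{thm:weak} give
  \[
    \Ggl\le\Gwgl[\Aop]+c\le\Ggl[\Aop]+c\:,
  \]
  and the hypotheses are symmetric in $A$ and $\Aop$.
\end{prf}

\end{document}
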